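# Dark matter scattering cross section from the glueball spectrum of dark Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower bounds on the cross section of glueball dark matter which do not require the interglueball potential at short distance. The published $SU(2)$ result, $\sigma=(2-51)\Lambda^{-2}$, extrapolates two fits into this unmeasured region, and we show that both extrapolations violate the mass gap. We replace them with the measured mass of the excited scalar glueball. For every local single-well potential which has this level, respects the mass gap, and follows either fit at large distance, we prove that $\sigma=(5.7-9.6)\Lambda^{-2}$. The uncertainty thus falls from a factor of 25 to a factor of 1.7. For $SU(3)$ with a one-glueball exchange tail we obtain $\sigma=(8.5-17.7)\Lambda^{-2}$. With unchanged observational input, the limit on the scale parameter rises from 60 to 75 MeV for $SU(2)$ and from 35 to 85 MeV for $SU(3)$. Cluster lensing raises these limits to 115 and 131 MeV.

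---

Dark matter (DM) is so far known only through gravity, by its effect on galaxies, clusters, and the cosmic microwave background [1]. If it does not couple to the standard model, laboratory searches cannot reach it. It can still be tested through its self-interaction, which modifies the shapes of halos and the outcome of their collisions [2].

An economical model of this kind is the dark $SU(N_c)$ Yang-Mills theory (YMT),

$$
{\cal L}_{\rm YM}=-\frac14\sum_a F_a^{\mu\nu}F^a_{\mu\nu},\tag{1}
$$

in which the DM particle is the lightest $0^{++}$ glueball, of mass $m$ [3]. Its only scale is $\Lambda$. A lower bound on the glueball cross section in units of $\Lambda^{-2}$ therefore turns observations into a lower limit on $\Lambda$.

This program was carried out for $SU(2)$ by Yamanaka, Iida, Nakamura, and Wakayama [4,5]. They fitted the lattice potential with two functions and found $\sigma=(2-51)\Lambda^{-2}$ and $\Lambda>60$ MeV. Most of this wide range comes from the choice of the function. For other groups they estimated $\Lambda>60\,(2/N_c)^{4/3}$ MeV. Lattice potentials for $N_c=3,4$ remain exploratory [6], and a second $SU(2)$ study [7] obtained a much weaker Yukawa fit (see the comparison in Ref. [8]).

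Glueball scattering has also been studied in the dilaton model, which predicts a two-glueball bound state [8,9], and with a color van der Waals force [10]. The S-matrix bootstrap gives upper bounds on the glueball couplings [11] and on the mass of self-interacting DM [12]. These do not supply the lower bound on $\sigma$ needed here.

The idea that the last bound state controls low energy scattering goes back to the deuteron [13], and it has been applied to DM in the zero-range limit [14]. Treating the core as one unknown parameter outside a known tail is standard in atomic and nuclear physics [15]. Rigorous inequalities for low energy parameters also have a long history [16]. For glueballs, however, the binding momentum is comparable to the inverse range of the force, so the zero-range expansion is not controlled.

In this letter, we derive inequalities for the scattering length which use no such expansion and hold uniformly over the shape of the core. We apply them to the $SU(2)$ and $SU(3)$ YMTs and constrain $\Lambda$. All lattice inputs are published values, and the remaining numbers follow from closed formulas and tabulated functions [17]. Like Ref. [4], we work with a local potential. Our bounds are proved within that description, under the conditions (i)–(iii) stated below.

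To begin, we set $m=1$ and write the potential as $V=-W$. The s-wave equation of the HAL QCD method [18] is

$$
-u''-W(r)u=k^2u,\qquad s=4(1+k^2).\tag{2}
$$

At $k=0$, the regular solution behaves as $u\propto r-a$ at large $r$. For identical bosons, the low energy cross section is

$$
\sigma=\frac12\int d\Omega\,|2a|^2=8\pi a^2 .\tag{3}
$$

Reference [4] used $4\pi a^2$, and its range corresponds to $2.5\lesssim|a|\lesssim13$.

With $m=6.32\Lambda$, the two $SU(2)$ fits of Ref. [4] and their statistical ranges are

$$
W_Y=\alpha\frac{e^{-r}}{r},\qquad W_G=c_1e^{-r^2/8}+c_2e^{-r^2/2},\tag{4}
$$

$$
17.74\le\alpha\le19.02,\quad 1.265\le c_1\le1.425,\quad 3.797\le c_2\le4.621 .
$$

For $SU(3)$, the finite volume mass shift gives $4\pi\alpha=650\pm190$ [19,4], so that $36.6\le\alpha\le66.9$.

Our additional input is the mass $m^*$ of the first excited scalar glueball $0^{++*}$. In units of the square root of the string tension, the continuum values of $m$ and $m^*$ are $3.781(23)$ and $6.126(38)$ for $SU(2)$, and $3.405(21)$ and $5.855(41)$ for $SU(3)$ [20]. The $0^{++*}$ is thus below the two-glueball threshold, at $k^2=-\kappa^2$ with $\kappa^2=1-m^{*2}/4$. Adding the errors in quadrature gives

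$$
0.576\le\kappa\le0.596\quad[SU(2)],\qquad 0.497\le\kappa\le0.525\quad[SU(3)].\tag{5}
$$

Let us first see why such an input is necessary. The shortest distance in the fits (4) is $\sqrt2$ spacings of the finest lattice, or $r=0.98$ [5]. If we set $W=K^2$ for $r<1$, then $u'/u=K\cot K$ at $r=1$. This takes every value as $K$ varies, so the scattering length also takes every value, including zero. The measured part of the potential alone gives no lower bound on $\sigma$.

The published range therefore depends on continuing the fits to the origin. The trial functions $re^{-2r}$ for $W_Y$ and $re^{-r^2/2}$ for $W_G$ show that the continued potentials have levels at

$$
k^2\le4-\tfrac{32}{25}\alpha<-18,\qquad
k^2\le\tfrac32-\left(\tfrac89\right)^{3/2}c_1-\left(\tfrac23\right)^{3/2}c_2<-1.6,\tag{6}
$$

respectively. The mass gap $s\ge1$ requires $k^2\ge-3/4$, whereas both levels have $s<0$. Neither core can be taken literally.

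We instead consider all potentials with the following properties.

(i) The $0^{++*}$ is a bound state of Eq. (2), and there is no bound state with $k^2<-3/4$. The lightest glueball need not be a level of the potential.

(ii) The potential is a single well [21]: $W$ is nondecreasing up to some radius and nonincreasing beyond it. It is bounded outside a possible hard core of radius $r_c\ge0$. The depth of the well and the height and shape of any repulsion are free.

(iii) For $SU(2)$, $W$ equals $W_Y$ or $W_G$ at $r\ge1$. We also treat the "band" of all functions lying between the pointwise minimum and maximum of these fits at $r\ge1$. For $SU(3)$, $W=W_Y$ at $r\ge1.9$.

We now derive the bounds. The plan is to locate the node $r_0$ of the zero-energy wave function, and then to bound $r_0-a$.

Let $\varphi>0$ be the lowest bound state, at $k^2=-\kappa_0^2$, and put $y=\varphi'/\varphi$. Following the classical argument of Sonin, we introduce

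$$
Q=\varphi'^2+(W-\kappa_0^2)\varphi^2=-\varphi^2y',\qquad dQ=\varphi^2\,dW.\tag{7}
$$

The function $Q$ starts from $\varphi'(r_c)^2\ge0$. By (ii) it first rises and then falls, and it vanishes at infinity. Hence $Q\ge0$ everywhere. It follows that $y$ is nonincreasing and that $y\ge y(\infty)=-\kappa_0$.

Next, let $u$ be the regular solution at $k^2=-\kappa_0^2+D$ with $D>0$, and put $d=y-u'/u$. Equation (2) gives

$$
d=\frac{D}{\varphi u}\int_{r_c}^r\varphi u\,dr',\qquad d'=D-2yd+d^2 .\tag{8}
$$

Thus $d$ starts from zero, stays positive, and diverges at the first node of $u$. The potential enters this Riccati equation only through $y$.

To bound $y$, we use a solvable comparison potential on $r\ge R$,

$$
W_c=we^{-\mu(r-R)},\qquad x=x_Re^{-\mu(r-R)/2},\qquad w=(\mu x_R/2)^2 .\tag{9}
$$

Its decaying solution at $k^2=-q^2$ is the Bessel function $\varphi_c=J_{2q/\mu}(x)$. We choose $x_R$ below its first zero and put $y_c=\varphi_c'/\varphi_c$. The Bessel recurrence relation gives

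$$
L\equiv y_c(R)=-q+\cfrac{w}{2q+\mu-\cfrac{w}{2q+2\mu-\cfrac{w}{2q+3\mu-\cdots}}}\;.\tag{10}
$$

We call $(W_c,q)$ a lower or an upper envelope if, for all $r\ge R$,

$$
\begin{aligned}
\text{lower:}&\quad W_c-W\le q^2-\kappa_0^2,\quad q\ge\kappa_0,\\
\text{upper:}&\quad W\le W_c,\quad q\le\kappa_0 .
\end{aligned}\tag{11}
$$

Integrating the Wronskian from infinity, we have

$$
\varphi\varphi_c\,(y-y_c)=\int_r^\infty\left(W-W_c+q^2-\kappa_0^2\right)\varphi\varphi_c\,dr' .\tag{12}
$$

Therefore $y\ge y_c$ on $r\ge R$ for a lower envelope, and $y\le y_c$ for an upper one.

We show below that the $0^{++*}$ is the lowest level, so we now take $\kappa_0=\kappa$ and $D=\kappa^2$. Then $u$ is the zero-energy solution.

Consider a lower envelope with $L>q$. The monotonicity of $y$ gives $y\ge L$ throughout the unknown region $r\le R$, so $d'\le q^2-2Ld+d^2$ there. Since $d$ starts from zero, it cannot cross the smaller root of the right-hand side:

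$$
0\le d(R)\le L-\sqrt{L^2-q^2}.\tag{13}
$$

This inequality contains all that we need to know about the core.

For $r\ge R$ we have $d'\le q^2-2y_cd+d^2$. The corresponding equality is solved by $d_c=y_c-u_c'/u_c$, where $u_c$ is any zero-energy solution for $W_c$. We choose $u_c'/u_c=\sqrt{L^2-q^2}$ at $R$. Then $d\le d_c$, so $u$ cannot vanish before $u_c$ does.

For an upper envelope the differential inequality is reversed. We then choose $u_c'/u_c=L$ at $R$, so that $d_c(R)=0\le d(R)$. In this case $u$ vanishes no later than $u_c$.

In both cases $u_c=Y_0(x)-tJ_0(x)$, with

$$
t=\frac{pY_0(x_R)-Y_1(x_R)}{pJ_0(x_R)-J_1(x_R)},\qquad
p=\begin{cases}\sqrt{(L^2-q^2)/w}&\text{(lower)},\\ L/\sqrt w&\text{(upper)}.\end{cases}\tag{14}
$$

Its first node is at

$$
\rho=R+\frac2\mu\ln\frac{x_R}{x_0},\qquad \frac{Y_0(x_0)}{J_0(x_0)}=t,\tag{15}
$$

where $x_0$ is the largest root below $x_R$. Writing $\rho_-$ and $\rho_+$ for the lower and upper envelopes, we have proved $\rho_-\le r_0\le\rho_+$.

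Let us now relate the node to the scattering length. We define the moments of the attractive tail,

$$
M_n(\rho)=\int_\rho^\infty(r-\rho)^n\,W(r)\,dr ,\tag{16}
$$

and suppose that $M_1(\rho_-)<1$. Normalize $u'(r_0)=1$. As long as $u$ is positive beyond $r_0$, it is concave, so $u\le r-r_0$ and $u'\ge1-M_1(r_0)>0$. Hence $u$ has no further node. Its asymptotic slope $B$ obeys $B\ge1-M_1(r_0)$, and concavity gives $u\ge B(r-r_0)$. Integration by parts yields

$$
B\,(r_0-a)=\int_{r_0}^\infty(r-r_0)\,Wu\,dr ,\tag{17}
$$

so $r_0-a$ lies between $M_2$ and $M_2/(1-M_1)$, both evaluated at $r_0$. Since the moments decrease with $\rho$, we arrive at

$$
\rho_--\frac{M_2(\rho_-)}{1-M_1(\rho_-)}\;\le\;a\;\le\;\rho_+-M_2(\rho_+).\tag{18}
$$

We now apply Eq. (18) to the YMT, using the envelopes of Table 1.

**Table 1.** Envelopes and bounds on the node, from Eqs. (10), (14), and (15). Rows 4 and 6 are upper envelopes, and the others are lower ones. Rows 7 and 8 are used in the closing comments.

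| Row | Tail | $R$ | $\mu$ | $x_R$ | $q$ | $L$ | $t$ | $x_0$ | $r_0$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | $SU(2)$, $W_Y$ | 1 | 7/5 | 3.1 | 0.600 | 4.006 | −0.332 | <0.61 | >3.32 |
| 2 | $SU(2)$, $W_G$ | 1.03 | 1 | 3.6 | 0.605 | 3.477 | 0.160 | <1.045 | >3.50 |
| 3 | $SU(2)$, band | 1.03 | 5/4 | 2.9 | 0.600 | 1.859 | −0.169 | <0.745 | >3.20 |
| 4 | $SU(2)$, band | 1.64 | 1 | 3.0 | 0.575 | 1.206 | 0.040 | >0.925 | <3.994 |
| 5 | $SU(3)$ | 1.92 | 4/3 | 2.4 | 0.525 | 1.101 | −0.402 | <0.56 | >4.10 |
| 6 | $SU(3)$ | 2.5 | 1 | 3.0 | 0.490 | 1.724 | −0.170 | >0.73 | <5.33 |
| 7 | $SU(2)$, $W_Y$ | 1 | 7/5 | 3.1 | 0.867 | 1.694 | 0.241 | <1.12 | >2.45 |
| 8 | $SU(3)$, $\alpha=7.5$ | 1 | 3/2 | 2.0 | 0.525 | 0.642 | −0.446 | <0.525 | >2.78 |

In every row $\varphi_c>0$, because the first zero of $J_\nu$ exceeds $\pi$ for $\nu>1/2$ and $3.83$ for $\nu>1$. The ratio $Y_0/J_0$ increases between its poles, and in every row either $x_R\le2.4$ or $Y_0(x_R)/J_0(x_R)<t$. Thus $x_0$ is the unique root below the first zero of $J_0$.

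It remains to check Eq. (11). For the Yukawa tail, $e^v\ge ev$ implies $W_Y\ge\alpha e(\mu-1)e^{-\mu r}$. A lower envelope therefore only needs $we^{\mu R}\le\alpha e(\mu-1)$. This reads $19.10<19.28$ in rows 1 and 7, $11.91<12.05$ in row 3, $33.12<33.16$ in row 5, and $10.09<10.19$ in row 8. Rows 4 and 6 only need $\alpha e^{-R}/R\le2.25$, which holds.

For the Gaussian tail with the largest coefficients, $e^rW_G$ equals 11.46 at $r=1.64$ and 10.62 at its subsequent maximum near $r=4$. Both are below the value $we^R=11.60$ of row 4. With the smallest coefficients, the difference $W_c-W_G$ in row 2 has its maximum of 0.0086 near $r=5.8$, while $q^2-\kappa^2>0.010$. In row 3 we have $W_c\le W_G$ up to $r=7.6$ and $W_c<0.001$ beyond, while $q^2-\kappa^2>0.004$.

We can now prove that the $0^{++*}$ is the lowest level. Suppose instead that $\kappa<\kappa_0\le\sqrt3/2$. The $0^{++*}$ wave function then has a node, which is governed by Eq. (8) with $D=\kappa_0^2-\kappa^2$. Rows 3 and 5 remain lower envelopes if we set $q=0.87$, and Eq. (10) still gives $L>0$. Therefore $d'\le D+d^2$ for $r\le R$. Beyond $R$, the bound $y\ge-\kappa_0$ gives $d'\le(\kappa_0+d)^2$. The first node then lies at

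$$
r\ge R+\frac1{\kappa_0+\sqrt D\tan(\sqrt D R)} .\tag{19}
$$

For $SU(2)$ we have $\sqrt D<0.647$, and the node is beyond 1.75. For $SU(3)$ we have $\sqrt D<0.7093$, and it is beyond 2.15.

On the other hand, $e^{-\kappa r}(1-e^{r_1-r})$ solves Eq. (2) at $k^2=-\kappa^2$ for the shifted Hulthén potential $(1+2\kappa)/(e^{r-r_1}-1)$. If this potential exceeds $W$ on $r>r_1$, Sturm comparison excludes any node of the decaying solution there. For $SU(2)$, row 4 gives $W<2.12\,e^{1.7-r}$ on $r\ge1.7$, so we may take $r_1=1.7$. For a Yukawa tail and $r_1\ge1$, the inequality $(1+v)/(1-e^{-v})>3.14$ for $v>0$ shows that it suffices to have

$$
\alpha e^{-r_1}\le(1+2\kappa)(r_1+2.14).\tag{20}
$$

For $SU(3)$ this holds at $r_1=2.1$, where it reads $8.20<8.45$. Both results contradict Eq. (19), so $\kappa_0=\kappa$.

The conditions (i)–(iii) can be met simultaneously. For the central Yukawa parameters, Eq. (20) already holds at $r_1=1$ for $SU(2)$ and at $r_1=1.9$ for $SU(3)$. For the central Gaussian fit, comparison with $10.7e^{-r}\ge W_G$ likewise excludes a node beyond $r_1=1$. In each case we continue $W$ inward from $r_1$ as a constant and place a hard core at the first zero of the decaying solution, which occurs at a positive radius. The result is a single well whose lowest level is the $0^{++*}$.

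Let us now evaluate the cross section. The moments of the Yukawa tail are

$$
M_1=\alpha\left[e^{-\rho}-\rho E_1(\rho)\right],\qquad M_2=\alpha e^{-\rho}-\rho M_1 .\tag{21}
$$

Those of the broad Gaussian are

$$
M_0=\sqrt{2\pi}\,c_1\,{\rm erfc}(\rho/\sqrt8),\quad M_1=4c_1e^{-\rho^2/8}-\rho M_0,\quad M_2=4M_0-\rho M_1,\tag{22}
$$

and the narrow Gaussian adds at most $n!\,c_2e^{-\rho^2/2}/\rho^{n+1}$ to $M_n$. For the band we use $W\le W_G+\theta(r-7)\,\alpha e^{-r}/7$ on $r\ge3.2$, with the largest coefficients. The $SU(3)$ scale is $m=6.31\Lambda$, from the mass above and the relation between $\Lambda$ and the string tension used in Ref. [4]. The results are given in Table 2.

**Table 2.** Bounds from Eqs. (18) and (3). They hold for all inputs within the ranges quoted above.

| Tail | $\rho_-$ | $M_1(\rho_-)$ | $M_2(\rho_-)$ | $\rho_+$ | $M_2(\rho_+)$ | $ma$ | $\sigma\Lambda^2$ |
|---|---|---|---|---|---|---|---|
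| $SU(2)$, $W_Y$ | 3.30 | <0.141 | <0.239 | 3.994 | >0.097 | 3.02–3.90 | 5.7–9.6 |
| $SU(2)$, $W_G$ | 3.50 | <0.232 | <0.337 | 3.994 | >0.146 | 3.06–3.85 | 5.8–9.4 |
| $SU(2)$, band | 3.20 | <0.347 | <0.565 | 3.994 | >0 | 2.33–4.00 | 3.4–10.1 |
| $SU(3)$ | 4.10 | <0.191 | <0.330 | 5.33 | >0.044 | 3.69–5.29 | 8.5–17.7 |

The two $SU(2)$ fits gave the disjoint ranges $(2.5-4.7)\Lambda^{-2}$ and $(14-51)\Lambda^{-2}$ in Ref. [4]. They agree once they are required to reproduce the same $0^{++*}$ mass. Taking the union of the two ranges, as was done there, we find

$$
\sigma=(5.7-9.6)\,\Lambda^{-2}\qquad[SU(2)].\tag{23}
$$

Even an arbitrary tail within the band leaves only a factor of three. Since the zero-energy solution has exactly one node, these potentials also have no second bound state between the $0^{++*}$ and the threshold.

We next turn to the observational constraints. Halo velocities correspond to $k\lesssim10^{-2}$, so Eq. (3) applies. Reference [4] used the limit $\sigma/m<0.47\ {\rm cm^2/g}$ from colliding clusters [22]. Strong lensing by clusters has since given $\sigma/m<0.13\ {\rm cm^2/g}$ [23]. With $1\ {\rm cm^2/g}=4578\ {\rm GeV}^{-3}$ and $ma\ge3.02$, we obtain

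$$
\Lambda>75\ (115)\ {\rm MeV},\qquad m>0.47\ (0.72)\ {\rm GeV}\qquad[SU(2)].\tag{24}
$$

Here and below, the values in parentheses use the lensing limit. The whole band gives $\Lambda>63\ (96)$ MeV.

The limits on $\Lambda$ inherit the 7–8% uncertainty of the scale setting. They vary as the inverse cube root of the observational limit, which differs between analyses [24]. The rise from 60 to 75 MeV comes mostly from the Bose factor in Eq. (3). The new content for $SU(2)$ is the narrow range (23), together with the fact that the limit no longer rests on an extrapolated core.

Some comments on the assumptions are in order. The main one is (i), which treats the $0^{++*}$ as a two-glueball state and which we have not derived from Eq. (1). It can be relaxed in two ways, which we illustrate with the $SU(2)$ Yukawa tail.

First, a compact component of the $0^{++*}$ would make the core energy dependent and could violate Eq. (13), which gives $d(1)<0.046$ in row 1. Suppose only that $\varphi$ has no node at $r\ge1$ and that $0\le d(1)\le1$, a range twenty times larger. We then use $p=(L-1)/\sqrt w$ in Eq. (14), which gives $t=-0.178$ and $r_0>3.0$. With $M_1(3)<0.203$ and $M_2(3)<0.340$, we still have $ma>2.5$.

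Second, we may drop all reference to the $0^{++*}$ and keep only the mass gap, (ii), and (iii). The zero-energy solution $J_0(x)$ of row 1 has a node at $r>1$, so the tail binds for any core. The mass gap gives $\kappa_0\le\sqrt3/2$, and row 7 with $D=\kappa_0^2$ gives $r_0>2.45$. With $M_1(2.45)<0.402$ and $M_2(2.45)<0.659$, we obtain

$$
ma>1.3,\qquad \Lambda>42\ (65)\ {\rm MeV}.\tag{25}
$$

A single well with this tail can therefore have a vanishing cross section only if it binds a state lighter than the lightest glueball.

We also stress that we take the lattice tails as published. The single-Yukawa fit $\alpha=1.40(21)$ of Ref. [7], as quoted in Ref. [8], lies outside (iii), and our bounds do not apply to it. This discrepancy has to be settled on the lattice.

Finally, we consider larger $N_c$. The estimate $\Lambda>35$ MeV for $SU(3)$ in Ref. [4] follows from $\sigma\propto N_c^{-4}$. This is the scaling of the Born approximation, which does not apply to a force strong enough to bind. Table 2 gives instead

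$$
\sigma=(8.5-17.7)\,\Lambda^{-2},\qquad \Lambda>85\ (131)\ {\rm MeV}\qquad[SU(3)].\tag{26}
$$

The lower end is ten times the scaled one, even after the Bose factor is included in both. Here (iii) neglects the exchange of heavier glueballs at $r\ge1.9$.

The $SU(3)$ coupling is itself uncertain. The dilaton model gives $\alpha\approx10.5$, and rescaling the $SU(2)$ fit gives $\alpha\approx8.2$ [8]. We can cover all these values at once if we assume that the $0^{++*}$ is the lowest level. For any $\alpha\ge\alpha_0$, define $\Delta\ge0$ by $\alpha=\alpha_0(1+\Delta)e^\Delta$, and suppose that $W=W_Y$ for $r\ge1+\Delta$. Then $W(r+\Delta)\ge\alpha_0e^{-r}/r$ for $r\ge1$. A lower envelope for $\alpha_0$ with $R=1$ can thus be shifted by $\Delta$, giving $r_0\ge\rho_-+\Delta$. Using $M_n(\rho)\le n!\,W_Y(\rho)$ in Eq. (18), we find

$$
a\ge\rho_-+\Delta-\frac{2b\,(1+\Delta)}{\rho_--b},\qquad b=\alpha_0e^{-\rho_-}<1 .\tag{27}
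$$

For $SU(2)$, row 1 gives $ma\ge2.80+0.50\Delta$ for every $\alpha\ge17.74$. For $SU(3)$, row 8 gives $ma\ge2.37+0.59\Delta$, and hence

$$
\Lambda>63\ (98)\ {\rm MeV}\qquad[SU(3),\ \text{any }\alpha\ge7.5].\tag{28}
$$

We make no claim for $N_c\ge4$. The coupling decreases as $N_c^{-2}$, so at sufficiently large $N_c$ the $0^{++*}$ ceases to be a two-glueball state and the Born scaling should return. A lattice measurement of the volume dependence of $m$ and $m^*$ would determine the couplings of both states to two glueballs. It would thereby test assumption (i) and locate this crossover.
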